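\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Locally Excellent Algebras over a Local Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an arbitrary Noetherian local ring, and let $A$ be a $\mathbb{Q}$-algebra essentially of finite type over $R$. We prove that only finitely many of the completed local rings of $A$ are isolated singularities, and deduce that $A$ is excellent as soon as its local rings are. The Nagata property is likewise local, and a domain $A$ has finite normalization if it does so at every prime of depth one. For a Cohen-Macaulay local domain containing $\mathbb{Q}$, the failure of finite normalization is therefore always caused by a derivation, as in the constructions of Ferrand-Raynaud and Olberding. These statements are false in every positive characteristic. The main tool is a transfer theorem for nearby cycles along a finite flat cover of the special fiber, where the cover is not assumed to deform.
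\end{abstract}

\maketitle

\section{Introduction}

Rings are assumed commutative and unital, and local rings are assumed Noetherian. A Noetherian ring $A$ is a {\it G-ring} if the formal fibers of its local rings are geometrically regular, and it is {\it J-2} if every finitely generated $A$-algebra has open regular locus. It is {\it quasi-excellent} if it has both properties, and {\it excellent} if it is also universally catenary. Of these three conditions, J-2 is the only one that cannot be checked on the local rings of $A$. Hochster \cite{Ho} constructed, over any field, one-dimensional Noetherian domains whose local rings are all excellent but whose regular locus is not open and whose normalization is not finite.

Loci can also fail to be open in the spectrum of a single local ring. Ferrand and Raynaud \cite{FR} used a derivation to build a local domain whose Cohen-Macaulay locus is not open, and Rotthaus \cite{Ro} found Nagata local domains whose regular locus is not open. The method of derivations was extended by Goodearl and Lenagan \cite{GL} and then by Olberding \cite{Ol}, whose twisted subrings are analytically Nagata idealizations and exist in every dimension. Olberding's rings fail to have finite normalization for a local reason, namely that completing them creates nilpotents.

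One may ask whether Hochster's phenomenon, in which no local ring is at fault, can occur in an open subset of the spectrum of a local ring, or in a scheme of finite type over one. We show that in characteristic $0$ it cannot, however bad the base ring is. An {\it isolated singularity} is a local ring that is not regular but is regular at each nonmaximal prime.

\begin{thm} \label{main}
Let $R$ be any local ring, and let $A$ be a $\QQ$-algebra essentially of finite type over $R$.
\begin{itemize}
\item[(1)] There are only finitely many primes $\p$ of $A$ for which the completion $\widehat{A_\p}$ is an isolated singularity.
\item[(2)] If $A$ is a G-ring, then $A$ is J-2. Thus $A$ is excellent, or quasi-excellent, if and only if all its local rings are.
\item[(3)] If $A$ is a domain, then $A$ has finite normalization if and only if $A_\p$ has finite normalization whenever $\depth A_\p=1$.
\item[(4)] $A$ is a Nagata ring if and only if all its local rings are.
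\end{itemize}
\end{thm}

When $A$ is itself local, (2) is the classical theorem that a local G-ring is J-2 \cite[Theorem 76]{Ma}. That theorem rests on the regularity of the completion map, which is not available here: in (2) nothing is assumed about the formal fibers of $R$. In Theorem~\ref{example} we show that all four statements fail in each characteristic $p>0$, even when $R$ is a regular local ring of dimension $2$.

Our starting point is a feature of Olberding's construction. A subring of a domain $S$ that is strongly twisted by a module $K$ has a faithfully flat map to the idealization $S\star K$ \cite[Theorem 4.6]{Ol}. A badly behaved ring can thus have a faithfully flat algebra of finite type over a field. Every local ring has a comparable algebra in its completion, and we study what such an algebra forces on the ring below it.

\begin{defn}
An {\it excellent cover} of a ring $A$ is a faithfully flat $A$-algebra $T=S/I$, where $S$ is an excellent regular domain of finite Krull dimension that contains $\QQ$.
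\end{defn}

We prove (1)--(4) for every ring that has an excellent cover. In this form, (2) says that J-2 descends along $A\to T$ when $A$ is a G-ring. Greco \cite{Gr} proved that J-2 descends along surjective morphisms of finite type. In our case there is no finiteness hypothesis on the map and no hypothesis on its fibers, and $T$ may be singular at every prime.

The proof of (1) attaches to $T$ a finite set of primes, and shows that it contains the minimal primes of $\p T$ whenever $\widehat{A_\p}$ is an isolated singularity. In Section 2 we reduce to complete intersections of dimension at least $2$. In Section 3 we show that, away from finitely many primes, the cohomology of the deformation of $S$ to the normal cone of $I$ is constant in the direction of some parameter. In Section 4 we prove that the cohomology of a Milnor fiber survives in the normal cone of any finite flat cover. Section 5 plays these two facts against each other. Section 6 treats normalization and shows that, for rings satisfying Serre's condition $(S_2)$, derivations account for every failure of finiteness.

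Several ideas come from earlier work. The specialization of sheaves to a normal cone is due to Verdier \cite{Ve}. Jelonek \cite{Je} compared Milnor fibers under a finite map of smooth germs in order to study preimages of singular hypersurfaces. In that setting the cover of the singularity extends over its smoothing. A general flat cover need not extend, and we replace the missing extension by a matrix factorization built from Koszul homotopies, in the manner of Eisenbud \cite{Ei}. The example in Section 7 is modeled on Nagata's purely inseparable examples \cite[Appendix]{Na}.

We use the following standard facts throughout.

\smallskip

{\bf (1.3)} {\it Regular maps and resolution.} A map of Noetherian $\QQ$-algebras is {\it regular} if it is flat and has regular fibers. Such maps are stable under composition and under base change essentially of finite type. By a theorem of Andr\'e \cite{An}, a flat local map from a quasi-excellent local $\QQ$-algebra is regular if its closed fiber is regular. If $W$ is an integral excellent Noetherian $\QQ$-scheme and $t\ne 0$ is a function on $W$, then there is a proper birational map $Y\to W$, which is an isomorphism over the regular locus of $W[1/t]$, such that $Y$ is regular and the zero set of $t$ on $Y$ is a simple normal crossings divisor \cite{Te1,Te2}.

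\smallskip

{\bf (1.4)} {\it \'Etale cohomology.} Let $\ell$ be a prime number, let $\Lambda=\mathbb{Z}/\ell$, and let $N\geq 1$. Let $\LL_N$ be the direct image of $\Lambda$ under the $N$-th power map of $\mathbb{G}_m$. For a Noetherian $\QQ$-scheme $W$ with a function $t$, we write $\LL_N$ also for its pullback along $t$ to $W[1/t]$. With $j:W[1/t]\to W$ the inclusion, set
$$\Phi_W=(Rj_*\LL_N)|_{V(t)}.$$
This complex depends on $\ell$ and $N$. A morphism $g:W'\to W$ induces a map $g^*\Phi_W\to\Phi_{W'}$, which is an isomorphism at every point where $g$ is regular. This is an instance of regular base change, a consequence of smooth base change and Popescu's theorem; see \cite[Expos\'e XIV]{ILO}. If $g$ is proper and is an isomorphism over $W[1/t]$, then $\Phi_W=Rg_*\Phi_{W'}$ by proper base change \cite{SGA}. If $W$ is strictly local and $t$ vanishes at its closed point, then $H^n(V(t),\Phi_W)=H^n(W[1/t],\LL_N)$.

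\section{Excellent covers}

In this section we replace an excellent cover, locally, by a finite free extension of complete rings. We then dispose of the isolated singularities that can be handled without cohomology. Note that a ring with an excellent cover is a Noetherian $\QQ$-algebra, by faithful flatness.

\begin{prop} \label{covers}
A ring $A$ has an excellent cover in each of the following cases.
\begin{itemize}
\item[(1)] $A$ is essentially of finite type over a ring that has an excellent cover.
\item[(2)] $A$ is a $\QQ$-algebra essentially of finite type over a local ring $R$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $A\neq 0$. In (1), the base change to $A$ of the given cover $S/I$ is a quotient of a localization of a polynomial ring over $S$. In (2), write $\widehat R$ as a quotient of a complete regular local ring $S_0$. Then $A\otimes_R\widehat R$ is faithfully flat over $A$, and it is a quotient of a localization of a polynomial ring over $S_0\otimes_{\mathbb{Z}}\QQ$.
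\end{proof}

For the rest of the section, $T=S/I$ is an excellent cover of $A$. We use the same letter for a prime of $T$ and its preimage in $S$. If $\p$ is a prime of $A$ and $P$ is a minimal prime of $\p T$, then $P\cap A=\p$ by going down, and $T_P$ has the same dimension and depth as $A_\p$. To prove that a set of primes $\p$ is finite, it is therefore enough to confine the corresponding primes $P$ to a finite set.

\begin{lem} \label{model}
Let $\p$ be a prime of $A$, and let $P$ be a minimal prime of $\p T$. There exist an algebraically closed field $k$, a complete local $k$-algebra $A^*$ with residue field $k$, and regular local maps
$$\widehat{A_\p}\to A^*,\qquad S_P\to k[[x]]=k[[x_1,\ldots,x_e]],$$
each with closed fiber $k$, such that $B:=k[[x]]/Ik[[x]]$ is a finite free $A^*$-algebra by way of a $k$-algebra map.
\end{lem}

\begin{proof}
Write $\widehat{A_\p}=K[[y]]/J$, with $K$ a coefficient field. Since the characteristic is $0$, the image of $K$ in $\widehat{T_P}$ lies in a coefficient field $L$, and $L$ lifts to a coefficient field of $\widehat{S_P}$. Thus $\widehat{S_P}=L[[x]]$, and $\widehat{A_\p}\to\widehat{T_P}$ lifts to a local $K$-algebra map $K[[y]]\to L[[x]]$. Let $k$ be an algebraic closure of $L$, and let $A^*=k[[y]]/Jk[[y]]$. The two displayed maps are regular by (1.3), and we obtain a $k$-algebra map $A^*\to B$. It is finite because $B/\p B$ has finite dimension over $k$. Both $A^*$ and $B$ are flat over $A_\p$, so $\operatorname{Tor}_1^{A^*}(k,B)=\operatorname{Tor}_1^{A_\p}(A_\p/\p A_\p,B)=0$. Hence $B$ is free over $A^*$.
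\end{proof}

\begin{lem} \label{curves}
There are only finitely many height $1$ primes $\p$ of $A$ such that $\widehat{A_\p}$ is reduced and not regular.
\end{lem}

\begin{proof}
The singular locus of $T_\red$ is closed and contains no minimal prime, so it contains only finitely many primes of height $1$. Let $\p$ have height $1$, with $\widehat{A_\p}$ reduced, and suppose that $T_\red$ is regular at a minimal prime $P$ of $\p T$. We show that $A_\p$ is regular.

In the notation of Lemma~\ref{model}, $B_\red$ is a DVR and $A^*$ is reduced. Hence $A^*$ is a subring of $B_\red$. Let $F$ be the quotient field of $A^*$, and let $a\in F$ be integral over $A^*$. Then $a\in B_\red$, so $a$ is the image of some $b\in B$. The element $b-a$ of $B\otimes_{A^*}F$ is nilpotent. If $r$ is the rank of $B$ over $A^*$, it follows that $ra=\operatorname{Tr}_{B/A^*}(b)\in A^*$, and so $a\in A^*$. Thus $A^*$ is a DVR, and so is $A_\p$.
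\end{proof}

The {\it complete intersection defect} of a quotient of a regular local ring by an ideal $J$ is $\mu(J)-\height J$, where $\mu$ is the minimal number of generators. This number is independent of the presentation and unchanged by completion. It therefore defines an invariant $\cid$ of all local rings, which is nonnegative and vanishes exactly for complete intersections. Avramov \cite{Av} proved that for a flat local map, the defect of the target is the sum of the defects of the source and the closed fiber. The next argument uses an easy case of the localization inequality of \cite{AF}.

\begin{lem} \label{ci}
There are only finitely many primes $\p$ of $A$ such that $\widehat{A_\p}$ is an isolated singularity and is not a complete intersection.
\end{lem}

\begin{proof}
The function $P\mapsto\cid T_P=\mu(I_P)-\height I_P$ on $\Spec T$ is bounded and upper semicontinuous. So the closed sets $\{P:\cid T_P\geq n\}$ have, altogether, finitely many generic points. Let $\p$ be as in the statement, and let $P$ be minimal over $\p T$. It suffices to show that $\cid T_{P'}<\cid T_P$ for every prime $P'\subsetneq P$.

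Apply Lemma~\ref{model}, and write $B=A^*[x_1,\ldots,x_e]/\ff b$. Let $\ff n$ be the maximal ideal of $B$, and let $\ff q$ be a prime of $B$ over $P'$. Since $B$ is finite over $A^*$, the prime $\ff q$ lies over a nonmaximal prime of $A^*$, at which $A^*$ is regular. Thus $A^*[x]_{\ff q}$ is regular, and $\ff b_{\ff q}$ has height $e$. By flatness, $\ff b/\p\ff b$ is the ideal of $B/\p B$ in $k[x]$. Hence
$$\cid T_{P'}=\cid B_{\ff q}=\mu(\ff b_{\ff q})-e\leq\mu(\ff b_{\ff n})-e=\cid B/\p B.$$
By Avramov's formula, the last term is $\cid B-\cid A^*=\cid T_P-\cid A_\p$, and this is less than $\cid T_P$.
\end{proof}

\section{Existence of transversal parameters}

We next show that all but finitely many primes of $T$ contain an element along which $T$ and its normal cone are cohomologically constant. It is important that the exceptional set not depend on the numbers $\ell$ and $N$ of (1.4), since these will be chosen later in terms of the prime.

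Let $W$ be a Noetherian $\QQ$-scheme, let $\tau$ be a function on $W$, and let $v:W[1/\tau]\to W$ be the inclusion. For a bounded below complex $\Psi$ of \'etale sheaves of $\Lambda$-modules on $W$, restriction and cup product with the Kummer class of $\tau$ in $H^1(W[1/\tau],\Lambda(1))$ define a map
$$\theta:\Psi\oplus\Psi(-1)[-1]\longrightarrow Rv_*v^*\Psi.$$

\begin{defn}
The function $\tau$ is {\it transversal to $\Psi$} at a point $w\in V(\tau)$ if $\theta$ is an isomorphism on stalks at $w$.
\end{defn}

\begin{lem} \label{formal}
Transversality has the following properties.
\begin{itemize}
\item[(1)] If $\tau$ is transversal at $w$ to two terms of a distinguished triangle, then it is transversal at $w$ to the third.
\item[(2)] If $g:W'\to W$ is proper and $\tau$ is transversal to a complex $\Psi'$ at every point over $w$, then $\tau$ is transversal to $Rg_*\Psi'$ at $w$.
\item[(3)] If $g:W'\to W$ is regular, then $\tau$ is transversal to $g^*\Psi$ at $w'$ if and only if it is transversal to $\Psi$ at $g(w')$.
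\item[(4)] If $W=W_0\times\Aff^1$ with $W_0$ of finite type over $\QQ$, then the coordinate $\tau$ of $\Aff^1$ is transversal, at every point of $V(\tau)$, to the pullback of any bounded constructible complex on $W_0$.
\end{itemize}
\end{lem}

\begin{proof}
These follow, in order, from the five lemma, proper base change, regular base change, and the K\"unneth formula.
\end{proof}

\begin{lem} \label{sard}
Let $T$ be an excellent $\QQ$-algebra, and let $W$ be a scheme of finite type over $T$. All but finitely many primes $P$ of $T$ contain an element $\tau$ such that $\tau\notin\ff m_w^2$ for every point $w$ of $W$ over $P$.
\end{lem}

\begin{proof}
By Noetherian induction, it suffices to find in each integral closed subscheme of $\Spec T$ a dense open subscheme $V$ such that the assertion holds for all nongeneric points of $V$. Partition the part of $W$ over the given subscheme into finitely many regular locally closed subschemes. By generic smoothness in characteristic $0$, there is a regular dense open $V$ over which all of them are smooth. Let $P\in V$ be nongeneric, and choose $\tau\in P$ whose image is part of a regular system of parameters of $\mathcal{O}_{V,P}$. If $w$ lies over $P$, then by smoothness $\tau$ is part of a regular system of parameters at $w$ of the subscheme containing $w$. In particular, $\tau\notin\ff m_w^2$ in $\mathcal{O}_{W,w}$.
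\end{proof}

In the next theorem, $X=\Spec S[t,I/t]$ is the spectrum of the extended Rees algebra of $I$. The subscheme $V(t)$ of $X$ is the spectrum of the associated graded ring of $I$, so it is a scheme over $T$.

\begin{thm} \label{parameter}
Let $S$ be an excellent regular domain of finite dimension containing $\QQ$, and let $T=S/I$. All but finitely many primes $P$ of $T$ contain an element $\tau$ such that, for all $\ell$ and $N$:
\begin{itemize}
\item[(1)] $\tau$ is transversal at $P$ to the constant sheaf $\Lambda$ on $\Spec T$; and
\item[(2)] $\tau$ is transversal to $\Phi_X$ at every point of $V(t)$ over $P$.
\end{itemize}
\end{thm}

\begin{proof}
We first claim that for each proper map $g:W\to\Spec T$ there are finitely many proper maps $g_i:W_i\to\Spec T$, with $W_i$ regular, such that for every $\ell$ the complex $Rg_*\Lambda$ lies in the triangulated category generated by the $Rg_{i*}\Lambda$. We may assume that $W$ is reduced. Let $\rho:\widetilde W\to W$ be the disjoint union of resolutions of its components. It is an isomorphism outside a nowhere dense closed subset $W'$ of $W$, and proper base change gives a distinguished triangle
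$$\Lambda_W\longrightarrow R\rho_*\Lambda_{\widetilde W}\oplus\Lambda_{W'}\longrightarrow R\rho_*\Lambda_{\rho^{-1}(W')}\longrightarrow.$$
Since $W'$ and $\rho^{-1}(W')$ have smaller dimension than $W$, the claim follows by induction. Fix such schemes $W_i$ for $W=\Spec T$.

The scheme $X[1/t]=\Spec S[t,t^{-1}]$ is regular. By (1.3) there is a proper map $Y\to X$, an isomorphism over $X[1/t]$, such that $Y$ is regular and the zero set of $t$ is a simple normal crossings divisor $E_1\cup\cdots\cup E_m$. Each intersection of one or more of the $E_i$ is a regular scheme of finite type over $T$. Apply Lemma~\ref{sard} to the disjoint union of these intersections and the $W_i$, and let $P$ and $\tau$ be as in its conclusion.

If $w\in W_i$ lies over $P$, then $\tau$ defines a regular map $\Spec\mathcal{O}_{W_i,w}\to\Aff^1_\QQ$, by (1.3). Parts (3) and (4) of Lemma~\ref{formal} show that $\tau$ is transversal to $\Lambda$ at $w$. Parts (1) and (2) of that lemma now give (1).

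For (2), it is enough by (1.4) and Lemma~\ref{formal}(2) to show that $\tau$ is transversal to $\Phi_Y$ at each point $w$ of $V(t)\subseteq Y$ over $P$. Lift $\tau$ to $S$, and let $z_1,\ldots,z_a$ be local equations for the $E_i$ through $w$. By the choice of $\tau$, the elements $z_1,\ldots,z_a,\tau$ are part of a regular system of parameters at $w$. They therefore define a regular map from the strict localization of $Y$ at $w$ to $\Aff^a\times\Aff^1$. Units of the strict localization have roots of all orders, so after rescaling $z_1$ we may assume that $t$ is a monomial in the $z_i$. Then $\Phi_Y$ is there the pullback of the complex $\Phi_{\Aff^a}$ defined by this monomial. Parts (3) and (4) of Lemma~\ref{formal} finish the proof.
\end{proof}

\section{Transfer along flat covers}

If a finite flat cover of a divisor $V(t)$ extends to a finite flat cover of the ambient scheme, then the trace shows that pullback is injective on the cohomology of the complement of $V(t)$, provided $\ell$ does not divide the degree. We prove a substitute for this fact that requires no extension. The following hypothesis is in force for the whole section.

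\begin{quote}{\it
$O$ is a strictly henselian local $\QQ$-algebra; $t$ is a nonzerodivisor in its maximal ideal; $\ff a$ is an ideal of $O[x]=O[x_1,\ldots,x_e]$, with $e\geq 1$, that contains $t$; the ring $O[x]/\ff a$ is free of rank $r\geq 1$ over $O/tO$; and $\ell$ does not divide $r\cdot e!$.}
\end{quote}

Let $U=\Spec O[x][\ff a/t]$, and let $U_0$ be its fiber over the closed point of $\Spec O$. We compactify $U_0$ as follows. The scheme $Z=\Spec O[x]/\ff a$ is finite over $O$, so it is closed in $\PP^e_O$. Let $\mathcal{I}$ be its ideal sheaf, and let $Y$ be the blowup of $\PP^e_O$ along $\mathcal{I}$. Then $Y[1/t]=\PP^e_{O[1/t]}$. If $Y_0$ is the closed fiber of $Y$, then $U_0$ is the open set of points of $Y_0$ at which $t$ generates $\mathcal{I}\mathcal{O}_Y$. Put $\partial=Y_0\setminus U_0$. Let $j:Y[1/t]\to Y$ be the inclusion, and let
$$\zeta\in H^2(\PP^e_{O[1/t]},\Lambda(1))=H^2(Y,Rj_*\Lambda(1))$$
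be the first Chern class of $\mathcal{O}(1)$. Flatness enters only through the next lemma.

\begin{lem} \label{boundary}
The image of $\zeta^e$ in $H^{2e}(\partial,Rj_*\Lambda(e))$ is zero.
\end{lem}

\begin{proof}
Choose forms $g_1,\ldots,g_m\in O[x_0,\ldots,x_e]$ of a common degree $d\geq 1$ that generate $\mathcal{I}$. They define a surjection $\mathcal{O}_Y(-d)^m\to\mathcal{I}\mathcal{O}_Y$. On the total space of the vector bundle $\mathcal{O}_Y(-d)^m$ there are tautological sections $s_1,\ldots,s_m$ of $\mathcal{O}(-d)$, and hence a function $w=\sum_a s_ag_a$. Let $W$ be the open subset on which $w$ generates the pullback of $\mathcal{I}\mathcal{O}_Y$. Then $W$ is an affine space bundle over the $\mathbb{G}_m$-torsor attached to the line bundle $\mathcal{I}\mathcal{O}_Y$.

We first claim that pullback to $W\times_Y\partial$ is injective on $H^*(\partial,Rj_*\Lambda)$. The affine space bundle does not change cohomology. By the Gysin sequence of the torsor, the kernel is therefore the image of cup product with the first Chern class of $\mathcal{I}\mathcal{O}_Y$. This class acts on $Rj_*\Lambda$ through its restriction to $Y[1/t]$, where the line bundle is trivial. The claim follows. By smooth base change, it now suffices to find an open neighborhood $W'$ of $W\times_Y\partial$ in $W$ such that $\zeta^e$ vanishes on $W'[1/t]$.

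Let $\xi_i$ be the image of $x_i$ in $O[x]/\ff a$. Let $(K,\delta)$ be the Koszul complex of the $e$ linear forms $x_i-\xi_ix_0$ over the polynomial ring $(O[x]/\ff a)[x_0,\ldots,x_e]$. Since $g_a(1,\xi_1,\ldots,\xi_e)=0$, there is $G_a\in K_1$, whose coordinates are forms of degree $d-1$, with $\delta G_a=g_a$. Let $\sigma_a$ be exterior multiplication by $G_a$. Then
$$\delta^2=0,\qquad\delta\sigma_a+\sigma_a\delta=g_a,\qquad\sigma_a\sigma_b+\sigma_b\sigma_a=0,\qquad\sigma_a^2=0.$$
A basis of $O[x]/\ff a$ over $O/tO$ makes $K_p$ a free module of rank $r\binom{e}{p}$ over $(O/tO)[x_0,\ldots,x_e]$. The entries of the matrices of $\delta$ and $\sigma_a$ are forms of degrees $1$ and $d-1$, respectively. Lift them arbitrarily to forms of the same degrees over $O$, and keep the same names for the lifted matrices. The displayed identities then hold modulo $t$.

Let $\mathcal{F}_p=\mathcal{O}_W(-p)^{r\binom{e}{p}}$. The matrix $D=\delta+\sum_as_a\sigma_a$ is an endomorphism of $\bigoplus_{p=0}^e\mathcal{F}_p$ that interchanges the even and odd parts, and $D^2=w+tM$ for some endomorphism $M$. Since $t\in\mathcal{I}$, we have $t=\gamma w$ for a function $\gamma$ on $W$, and so
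$$D^2=w(1+\gamma M).$$
The function $\gamma$ vanishes at every point over $\partial$, because $t$ does not generate $\mathcal{I}\mathcal{O}_Y$ there. Hence the open set $W'$ on which $1+\gamma M$ is invertible contains $W\times_Y\partial$. On $W'[1/t]$ the function $w$ is a unit, so $D$ gives an isomorphism
$$\bigoplus_{p\text{ even}}\mathcal{F}_p\;\cong\;\bigoplus_{p\text{ odd}}\mathcal{F}_p.$$
The $e$-th power sum of the Chern roots of a vector bundle is an integral polynomial in its Chern classes. Comparing this class for the two sides, we obtain on $W'[1/t]$ the equation
$$0=\sum_{p=0}^e(-1)^p\,r\binom{e}{p}(-p\zeta)^e=r\cdot e!\cdot\zeta^e.$$
Since $r\cdot e!$ is invertible in $\Lambda$, the lemma is proved.
\end{proof}

\begin{thm} \label{transfer}
For all $n$ and $N$, the pullback map
$$H^n(\Spec O[1/t],\LL_N)\longrightarrow H^n(U_0,\Phi_U)$$
is injective.
\end{thm}

\begin{proof}
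Let $\alpha$ be in the kernel, and view it also as a class in $H^n(Y_0,Rj_*\LL_N)$. Let $\iota:U_0\to Y_0$ be the inclusion, so that $\iota^*\alpha=0$. By Lemma~\ref{boundary}, the class $\zeta^e\in H^{2e}(Y_0,Rj_*\Lambda(e))$ comes from a class $\beta\in H^{2e}(Y_0,\iota_!\iota^*Rj_*\Lambda(e))$. The cup product of $\alpha$ with $\beta$ depends only on $\iota^*\alpha$, so it is zero. Therefore $\alpha\zeta^e=0$ in
$$H^{n+2e}(Y_0,Rj_*\LL_N(e))=H^{n+2e}(\PP^e_{O[1/t]},\LL_N(e)),$$
where the equality is proper base change. The projective bundle formula gives $\alpha=0$.
\end{proof}

\section{Excellent rings}

We now prove the first two parts of Theorem~\ref{main}. The class to which we apply the transfer theorem comes from the Milnor fiber.

\begin{lem} \label{milnor}
Let $k$ be an algebraically closed field of characteristic $0$. Let $A^*$ be a complete local $k$-algebra with residue field $k$ that is a complete intersection and an isolated singularity of dimension $h\geq 1$. There are a presentation $A^*=Q/(f_1,\ldots,f_c)$, with $Q=k[[y_1,\ldots,y_{h+c}]]$, and a point $\lambda\in\QQ^c$ with the following property. If $O$ is the henselization of
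$$Q[t,f/t]=Q[t,u_1,\ldots,u_c]/(f_1-tu_1,\ldots,f_c-tu_c)$$
at the maximal ideal $(y,t,u-\lambda)$, then for every $\ell$ there exists $N$ such that $H^{h+1}(\Spec O[1/t],\LL_N)\neq 0$.
\end{lem}

\begin{proof}
By Artin's algebraization theorem for isolated singularities \cite[Theorem 3.8]{Ar}, we may take the $f_i$ to be polynomials. By (1.4), the group in question is the stalk at $(0,0,\lambda)$ of $R^{h+1}j_*\LL_N$ on the variety with equations $f(y)=tu$. This variety is defined over a countable algebraically closed subfield of $k$. By base change we may therefore assume $k=\mathbb{C}$, and we may compute in the classical topology \cite[Expos\'e XVI]{SGA}.

We use the following facts from \cite{Ha} and \cite[Chapters 2 and 5]{Lo}. On a small ball about the origin, the map $f$ to $\mathbb{C}^c$ is, over a small neighborhood of $0$, a locally trivial fibration outside a hypersurface, the discriminant. Its fiber $M_f$ has the homotopy type of a bouquet of $h$-spheres, and there is at least one sphere because $A^*$ is singular.

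Choose $\lambda\in\QQ^c$ outside the tangent cone of the discriminant. If $t\ne 0$ is small and $u$ is near $\lambda$, then $tu$ is not in the discriminant. So $(0,0,\lambda)$ has a fundamental system of neighborhoods in which the locus $t\neq 0$ is a bundle with fiber $M_f$ over the product of a punctured disk and a ball. The inclusions between these loci are homotopy equivalences. Let $\phi$ be the monodromy on $H^h(M_f,\Lambda)$. The Wang sequence for the cover obtained by adjoining $t^{1/N}$ identifies our group with the cokernel of $\phi^N-1$. Since $H^h(M_f,\Lambda)$ is finite and nonzero, we may take $N$ to be the order of $\phi$.
\end{proof}

\begin{thm} \label{finite}
If $A$ has an excellent cover, then $\widehat{A_\p}$ is an isolated singularity for only finitely many primes $\p$ of $A$.
\end{thm}

\begin{proof}
Let $T=S/I$ be the cover, and suppose there are infinitely many such primes. Only finitely many have height $0$. By Lemmas~\ref{curves} and~\ref{ci} and Theorem~\ref{parameter}, we can choose one of them, $\p$, so that $\widehat{A_\p}$ is a complete intersection of dimension $h\geq 2$, and so that a minimal prime $P$ of $\p T$ contains an element $\tau$ as in Theorem~\ref{parameter}.

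Let $A^*\to B=k[[x_1,\ldots,x_e]]/Ik[[x]]$ be as in Lemma~\ref{model}, and let $r$ be the rank of $B$. The ring $A^*$ satisfies the hypotheses of Lemma~\ref{milnor}; let $Q$, $f$ and $O$ be as in that lemma. Choose a prime $\ell$ that does not divide $r\cdot e!$, and then choose $N$ and a class
$$0\neq\alpha\in H^{h+1}(\Spec O[1/t],\LL_N)=H^{h+1}(\Spec O/tO,\Phi_{\Spec O}).$$
Let $\ff b$ be the kernel of the surjection $Q[x]\to B$, and let $\ff a=(t,\ff b)O[x]$. The ring $O/tO$ is a henselization of $A^*[u]$, and
$$O[x]/\ff a=B\otimes_{A^*}O/tO$$
is free of rank $r$ over it. We are thus in the situation of Section 4, whose notation $Z$, $U$, $U_0$ we keep. Let $C$ be the subscheme $V(t)$ of $U$. There are maps
$$U_0\longrightarrow C\longrightarrow Z\stackrel{\pi}{\longrightarrow}\Spec O/tO,$$
and $\tau$ is a function on $Z$, hence on $C$, through $T\to B$. We will contradict Theorem~\ref{transfer} by showing that $\alpha$ vanishes on $U_0$.

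First we claim that the image of $\alpha$ in $H^{h+1}(Z[1/\tau],\pi^*\Phi_{\Spec O})$ is zero. Since $\tau$ lies in the maximal ideal of $B$, the scheme $Z[1/\tau]$ lies over the punctured spectrum of $A^*$. At the points of $\Spec O/tO$ over this punctured spectrum, $O/tO$ is regular, so the map $t:\Spec O\to\Aff^1_k$ is regular there. By (1.4), the restriction of $\pi^*\Phi_{\Spec O}$ to $Z[1/\tau]$ is pulled back from the complex $\Phi_{\Aff^1_k}$ on $\Spec k$. Its cohomology sheaves are therefore constant and lie in degrees $0$ and $1$. On the other hand, $Z$ is strictly local, its closed point lies over $P$, and $Z\to\Spec T$ is regular. By Theorem~\ref{parameter}(1) and Lemma~\ref{formal}(3), $H^i(Z[1/\tau],\Lambda)=0$ for $i\geq 2$. Since $h+1\geq 3$, the claim follows.

Next we claim that $\tau$ is transversal to $\Phi_U$ at every point of $U_0$. Consider the three extended Rees algebras
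$$\mathcal{R}=S[t,I/t],\qquad\mathcal{R}'=Q[x][t,\ff b/t],\qquad\mathcal{R}''=k[[x,y]][t,\ff b/t].$$
Lift the image of $y_i$ in $B$ to $\varphi_i\in k[[x]]$, and put $y_i'=y_i-\varphi_i$. Then $\ff b\,k[[x,y]]$ is generated by $I$ and the $y_i'$. The map $\mathcal{R}\to\mathcal{R}''$ is obtained by base change along $S\to k[[x]]$, followed by adjunction of the indeterminates $y_i'/t$, followed by base change along $k[[x]][y']\to k[[x,y']]$. Hence it is regular. The map $\mathcal{R}'\to\mathcal{R}''$ is a base change of the regular map $Q[x]\to k[[x,y]]$, and it is an isomorphism modulo $t$ because $B$ is complete. By Theorem~\ref{parameter}(2), (1.4) and Lemma~\ref{formal}(3), $\tau$ is transversal to $\Phi_{\Spec\mathcal{R}'}$ at every point over the closed point of $\Spec B$. Finally, $\mathcal{R}'$ is an algebra over $Q[t,f/t]$, and $U$ is the spectrum of its base change along the regular map $Q[t,f/t]\to O$. All points of $U_0$ lie over the closed point of $\Spec B$, so the second claim follows from one more application of Lemma~\ref{formal}(3).

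Let $v:C[1/\tau]\to C$ be the inclusion. By the first claim, $\alpha$ maps to zero in $H^{h+1}(C[1/\tau],\Phi_U)=H^{h+1}(C,Rv_*v^*\Phi_U)$, and hence in $H^{h+1}(U_0,Rv_*v^*\Phi_U)$. By the second claim, the restriction to $U_0$ of the map $\Phi_U\to Rv_*v^*\Phi_U$ is the inclusion of a direct summand. So $\alpha$ is already zero in $H^{h+1}(U_0,\Phi_U)$, contrary to Theorem~\ref{transfer}.
\end{proof}

The theorem makes no assumption on formal fibers. At the primes where the formal fibers are regular, it determines the singular locus.

\begin{cor} \label{locus}
If $A$ has an excellent cover, then there is an ideal $J$ of $A$ such that, for every prime $\p$ for which $A_\p$ is a G-ring, $A_\p$ is regular if and only if $J\not\subseteq\p$.
\end{cor}

\begin{proof}
Let $J$ be the intersection of the finitely many primes in Theorem~\ref{finite}. If $\p$ contains $J$, then it contains one of these primes, so $A_\p$ is not regular. Conversely, let $A_\p$ be a G-ring that is not regular, and let $\ff q\subseteq\p$ be minimal such that $A_{\ff q}$ is not regular. Then $A_{\ff q}$ is an isolated singularity. Its completion map is regular, so $\widehat{A_{\ff q}}$ is also an isolated singularity. Thus $J\subseteq\ff q\subseteq\p$.
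\end{proof}

\begin{thm} \label{excellent}
A G-ring with an excellent cover is J-2. Consequently, a ring with an excellent cover is excellent, or quasi-excellent, if and only if all its local rings are.
\end{thm}

\begin{proof}
A finitely generated algebra over such a G-ring is a G-ring \cite[Theorem 77]{Ma}, and it has an excellent cover by Proposition~\ref{covers}. Its regular locus is open by Corollary~\ref{locus}. The second assertion follows because being a G-ring and being universally catenary are conditions on the local rings.
\end{proof}

\begin{cor}
Let $W$ be a $\QQ$-scheme of finite type over a local ring. If the local rings of $W$ are quasi-excellent, then $W$ is quasi-excellent. If $W$ is also integral, it has a resolution of singularities.
\end{cor}

\begin{proof}
Apply Proposition~\ref{covers} and Theorem~\ref{excellent} to the affine open subsets of $W$, and then \cite{Te1}.
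\end{proof}

\begin{rem}
It follows that Hochster's rings \cite{Ho}, in characteristic $0$, are not essentially of finite type over any local ring, and have no faithfully flat algebra of finite type over a field. The G-ring hypothesis in Theorem~\ref{excellent} cannot be dropped, by the examples of \cite{FR} and \cite{Ro}.
\end{rem}

\section{Nagata rings}

We turn to the last two parts of Theorem~\ref{main}. These need only Lemma~\ref{curves} and a companion statement for primes of greater height. We use Krull's theorem that a one-dimensional local domain has finite normalization if and only if its completion is reduced.

\begin{lem} \label{depth}
Let $A$ be a domain with an excellent cover. There are only finitely many primes $\p$ of height at least $2$ such that $A_\p$ has depth $1$ and finite normalization.
\end{lem}

\begin{proof}
Let $T=S/I$ be the cover. The projective dimension of $T_P$ over $S_P$ is a bounded upper semicontinuous function of $P$. Let $\Sigma$ be the finite set consisting of the generic points of the sets where this function is at least $n$, for the various $n$, and the generic points of the intersections of two distinct irreducible components of $\Spec T$. Let $\p$ be as in the statement, let $P$ be minimal over $\p T$, and suppose that $P\notin\Sigma$.

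There is then a prime $P'\subsetneq P$ at which the projective dimension is the same as at $P$. Since $\depth T_P=1$, the Auslander-Buchsbaum formula gives $\depth T_{P'}=0$ and $\dim T_P/P'T_P=1$. If $P'$ were a minimal prime, then, as $\dim T_P\geq 2$, there would be another minimal prime $P''\subseteq P$, and $P$ would be minimal over $P'+P''$. This is excluded, so $P'$ is an embedded prime of $T$. By flatness, $P'\cap A=0$.

Let $A'$ be the normalization of $A_\p$, and let $T'=A'\otimes_{A_\p}T_P$. This is a finite $T_P$-algebra that agrees with $T_P$ at $P'$. So $T'$ has an embedded prime of dimension $1$. If $M$ is a maximal ideal containing this prime, then $\depth T'_M\leq 1$ and $\dim T'_M\geq 2$. But $T'_M$ is flat, with zero-dimensional closed fiber, over a localization of $A'$. That localization has the same depth and dimension as $T'_M$, which contradicts its normality. Hence $P\in\Sigma$.
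\end{proof}

\begin{thm} \label{normalization}
Let $A$ be a domain with an excellent cover. Then $A$ has finite normalization if and only if $A_\p$ has finite normalization for every prime $\p$ with $\depth A_\p=1$.
\end{thm}

\begin{proof}
Finiteness of the normalization $\overline A$ passes to localizations. Conversely, assume the condition at the primes of depth $1$. By Lemmas~\ref{curves} and~\ref{depth} and Krull's theorem, $A_\p$ is a DVR for all but finitely many of them. Hence there is $0\neq c\in A$ with $c\overline A\subseteq A_\p$ for all of them. A Noetherian domain is the intersection of its localizations of depth $1$, so $c\overline A\subseteq A$, and $\overline A$ is finite over $A$.
\end{proof}

\begin{cor} \label{nagata}
A ring $A$ with an excellent cover is a Nagata ring if and only if all its local rings are Nagata rings.
\end{cor}

\begin{proof}
The Nagata property passes to localizations. Conversely, if the local rings are Nagata, then Proposition~\ref{covers} and Theorem~\ref{normalization} show that $A/\ff q$ has finite normalization for every prime $\ff q$. Since the characteristic is $0$, its integral closure in every finite extension of its quotient field is finite as well.
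\end{proof}

Together with Proposition~\ref{covers} and Theorems~\ref{finite} and~\ref{excellent}, this completes the proof of Theorem~\ref{main}.

The rings of \cite{FR}, \cite{GL} and \cite{Ol} are obtained by bounding the values of a derivation that is unbounded on a larger ring. The next corollary shows that in characteristic $0$ such a derivation lies behind every Cohen-Macaulay local domain without finite normalization. For a DVR $V$ with quotient field $F$, we write $\widehat F$ for the quotient field of $\widehat V$.

\begin{cor} \label{derivation}
Let $A$ be a domain with an excellent cover, and suppose that $A$ satisfies $(S_2)$. Let $F$ be its quotient field and $\overline A$ its normalization. The following are equivalent.
\begin{itemize}
\item[(1)] $\overline A$ is not finite over $A$.
\item[(2)] There are a DVR $V$ that is a localization of $\overline A$ and a derivation $D:F\to\widehat F$ such that $A\subseteq V\cap D^{-1}(\widehat V)$ and $D(V)$ is unbounded.
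\end{itemize}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) By Theorem~\ref{normalization} and Krull's theorem, there is a prime $\p$ of height $1$ such that $\widehat{A_\p}$ is not reduced. Let $0\neq z\in\p$, and let $K$ be a coefficient field of $\widehat{A_\p}$. Then $\widehat{A_\p}$ is finite and torsion-free over $K[[z]]$. So $\widehat{A_\p}[1/z]$ is a nonreduced finite $K((z))$-algebra, and $F=A_\p[1/z]$ is dense in it. Let $E$ be the residue field of a nonreduced local factor. Since $E$ is separable over $K((z))$, this factor maps onto the idealization $E\star E=E[\varepsilon]/(\varepsilon^2)$ as a $K((z))$-algebra. The induced map $F\to E\star E$ has the form $a\mapsto(a,D(a))$ for a derivation $D$, and its image is dense.

Let $V$ be the intersection of $F$ with the valuation ring of $E$. By density, $E=\widehat F$ and $D(V)$ is unbounded. The DVR $V$ contains the normalization of $A_\p$, a Dedekind domain, so it is a localization of $\overline A$. Since $\widehat{A_\p}$ is finite over $K[[z]]$, the set $D(A)$ is bounded. Multiplying $D$ by a power of $z$ gives (2).

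(2) $\Rightarrow$ (1) Suppose that $c\overline A\subseteq A$ for some $0\neq c\in A$. For $b\in\overline A$ we have $cD(b)=D(cb)-bD(c)\in\widehat V$. The quotient rule gives $cD(V)\subseteq\widehat V$, a contradiction.
\end{proof}

\section{Rings of positive characteristic}

We close by showing that the restriction to characteristic $0$ is necessary. Let $k=\mathbb{F}_p$, and for $i\geq 1$ let $\pi_i=y-x^i\in k[[x,y]]$. Call a height $1$ prime $\ff P$ of $k[[x,y]]$ {\it algebraic} if $\ff P\cap k[x,y]\neq 0$. There are countably many such primes. We say that an element of $k[[x,y]]$ is {\it transcendental modulo $\ff P$} if its image in $k[[x,y]]/\ff P$ is transcendental over the image of $k[x,y]$.

\begin{lem} \label{series}
There exist $\gamma,\gamma_i\in k[[x,y]]$ and $c_i\in k[x,y]$, with $\gamma=c_i+\pi_i\gamma_i$ for all $i\geq 1$, such that:
\begin{itemize}
\item[(1)] $\gamma_i$ is transcendental modulo $(\pi_i)$ for each $i$; and
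\item[(2)] $\gamma$ is transcendental modulo each algebraic prime other than the $(\pi_i)$.
\end{itemize}
\end{lem}

\begin{proof}
We take $\gamma=\sum_{n\geq 1}\pi_1\cdots\pi_nb_n$, with $b_n\in k[x,y]$, and we let $c_i$ be the sum of the terms with $n<i$. There are countably many requirements to meet. Each consists of an algebraic prime $\ff P$ and a polynomial $G\in k[x,y][Z]$ that is nonzero modulo $\ff P$. It asks that $G(\gamma_i)\notin\ff P$ if $\ff P=(\pi_i)$, and that $G(\gamma)\notin\ff P$ otherwise. List them so that the $n$-th involves $(\pi_i)$ only if $i\leq n$.

Suppose that $b_1,\ldots,b_{n-1}$ have been chosen, along with an integer $m$, so that the first $n-1$ requirements hold whenever all later coefficients lie in $(x,y)^m$. For the moment set the coefficients after $b_n$ equal to $0$. The element to which the $n$-th requirement refers then has the form $a+a'b_n$, with $a'\notin\ff P$. It takes infinitely many values modulo $\ff P$ as $b_n$ ranges over $(x,y)^mk[x,y]$, so we can choose $b_n$ to meet the requirement. Since $\ff P$ is closed in the $(x,y)$-adic topology, the requirement continues to hold if all later coefficients lie in a sufficiently high power of $(x,y)$. This completes the induction.
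\end{proof}

\begin{thm} \label{example}
For each prime $p$ there exist a two-dimensional regular local ring $R$ of characteristic $p$ and a one-dimensional domain $A$, finitely generated over $R$, such that:
\begin{itemize}
\item[(1)] every local ring of $A$ is essentially of finite type over $\mathbb{F}_p$, and hence excellent; and
\item[(2)] $A$ has infinitely many singular maximal ideals.
\end{itemize}
In particular, the regular locus of $A$ is not open, its normalization is not finite, and each of the four assertions of Theorem~\ref{main} fails for $A$.
\end{thm}

\begin{proof}
Let $\gamma$ be as in Lemma~\ref{series}. It is transcendental modulo $(x)$, and so it is transcendental over $k(x,y)$. Put
$$L=k(x,y,\gamma^p),\qquad R=L\cap k[[x,y]],\qquad A=R[\gamma][1/x].$$
By a theorem of Valabrega \cite{Va} (see also \cite[Chapter 4]{HRW}), the intersection of $k[[x,y]]$ with any subfield of its quotient field containing $k(x,y)$ is a regular local ring with completion $k[[x,y]]$. This applies to $R$. Since $\gamma^p\in R$ and $\gamma\notin L$, the ring $R[\gamma]$ is local and is free over $R$ with basis $1,\gamma,\ldots,\gamma^{p-1}$. Thus $A$ has dimension $1$. Note that $\gamma_i^p=(\gamma^p-c_i^p)/\pi_i^p$ lies in $R$.

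Let $\ff q$ be a height $1$ prime of $R$. We claim that its residue field has transcendence degree at least $2$ over $k$. This is clear if $\ff q\cap k[x,y]=0$. Otherwise, $\ff q$ is the contraction of an algebraic prime $\ff P$, and Lemma~\ref{series} shows that $\gamma^p$ or one of the $\gamma_i^p$ is transcendental modulo $\ff P$. This proves the claim. Since $L$ has transcendence degree $3$, the DVR $R_{\ff q}$ is a prime divisor of the function field $L/k$. It is therefore essentially of finite type over $k$ \cite[Chapter VI, \S 14, Theorem 31]{ZS}, and (1) follows.

For (2), let $\ff q_i$ be a minimal prime of $\pi_iR$. These primes are distinct and do not contain $x$, because any two of $x,\pi_1,\pi_2,\ldots$ generate an ideal primary to the maximal ideal. The element $\gamma_i=(\gamma-c_i)/\pi_i$ of the quotient field of $A$ is integral over $R$. It does not lie in $R_{\ff q_i}[\gamma]$, since its coefficient of $\gamma$ is $1/\pi_i$. Hence the rings $R_{\ff q_i}[\gamma]$, which are local rings of $A$, are not normal.
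\end{proof}

The completion of $R[\gamma]$ is isomorphic to $k[[x,y]][Z]/(Z^p)$, which for $p=2$ is the idealization $k[[x,y]]\star k[[x,y]]$. So in characteristic $2$ a local domain can be analytically an idealization, and lack a finite normalization, while all its proper localizations are excellent and its depth is $2$. Theorem~\ref{normalization} shows that no local domain containing $\QQ$ behaves in this way.

\end{document}
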